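\documentclass[11pt]{article}
\usepackage{natbib,amsmath,amsthm,amsfonts,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]

\newcommand{\prob}[1]{\mathbf{Pr}\!\left[#1\right]}
\newcommand{\expect}[1]{\mathbf{E}\!\left[#1\right]}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\REL}{REL}

\title{Characteristic Weights and Online Procurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a buyer who must hire a basis of a matroid, e.g., a spanning
tree of a network, from agents who arrive one at a time with independent
costs.  She is compared with a prophet who knows all the costs.  Without a
condition on the distributions no approximation is possible.  For a single
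item and i.i.d.\ costs with monotone hazard rate, a factor of two is known
under a smoothness assumption.

We determine the optimal factor for matroids.  With i.i.d.\ costs of
monotone hazard rate it is exactly two, even when an adaptive adversary
orders the agents.  More generally, for every Weibull-type growth condition
on the distribution, the optimal factor over all matroids equals the one
for a single item.  The proof uses curves akin to the characteristic weights of
\citet{DHY-12} in a reduction from matroid environments to single-item
environments.

For non-identical costs with monotone hazard rate we give a
4-approximation in every matroid, and we show that the optimal factor for a
single item is $2/(1-e^{-2})\approx 2.313$.  Our algorithms can be run as
posted pricings that approximate the optimal procurement auction.
\end{abstract}

\section{Introduction}

Selling online and buying online look symmetric, but they are not.  A
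seller who meets agents one at a time can always walk away.  Under any
matroid constraint she can earn half as much as a prophet who knows every
value \citep{KW-12}.  A buyer who must complete a project cannot walk away.
If she refuses too many offers then she has to accept the last one at any
cost.  Her expected cost can exceed the prophet's by an arbitrary factor,
even for a single item and i.i.d.\ costs \citep{EHLM-17}.

The theory of minimization prophet inequalities therefore asks which
distributions admit an approximation.  For a single item and i.i.d.\ costs,
\citet{LM-24,LM-25} show that the answer is governed by an exponent
$\theta$ that describes how costs grow with their quantile.  As the number
of agents grows, the optimal factor tends to
\[
\beta(\theta)=\frac{(1+\theta)^{\theta}}{\Gamma(1+\theta)}.
\]
The worst case among distributions with monotone hazard rate (MHR) is
$\theta=1$, where the factor is two.  These results leave open what happens
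under a combinatorial constraint, such as buying the edges of a spanning
tree.  To our knowledge no constant was known for general matroids, even
with uniformly distributed costs.  Our main goal is to find the optimal
one.

Our approach resembles an idea that \citet{DHY-12} developed for prior-free
auctions.  When agents are symmetric, the greedy algorithm sees a matroid
only through a list of \emph{characteristic weights}.  The $k$th weight is
the probability that the $k$th best agent is selected.  The weights do not
depend on the values, and they reduce the matroid to a mixture of
multi-unit environments.  Once agents have been hired and refused, the
remaining agents play different roles, so an online algorithm needs more
than the average over roles.  We keep a separate curve of weights for each
agent.  This curve determines both what the prophet saves when the agent is
hired and what he loses when she is refused.  Among curves with a given
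expected replacement cost, the least favorable is that of a single-item
environment.  Hence a matroid reduces, one decision at a time, to a single
item.

Our main result is that this reduction loses nothing.  Consider the rule
that hires an agent when her cost is at most $\beta(\theta)$ times the
expected cost of replacing her.  For i.i.d.\ costs with exponent at most
$\theta$, this rule is a $\beta(\theta)$-approximation in every matroid and
for every arrival order, and no smaller factor is possible
(Theorem~\ref{t:main} and Proposition~\ref{p:lower}).  The guarantee is not
asymptotic and needs no smoothness.  It also covers agents whose hazard
rates are proportional, e.g., exponential costs with arbitrary means.  For
instance, in any connected graph with i.i.d.\ uniform edge costs, a
spanning tree can be bought online for at most twice the expected cost of
the minimum one.

Our second approach handles agents with unrelated distributions.  Here
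characteristic weights are not available, and we price against a relaxation
of the prophet instead.  For MHR costs this gives a 4-approximation in
every matroid, which is optimal with respect to the relaxation
(Theorem~\ref{t:general}).  With respect to the prophet, the optimal factor
for a single item is $2/(1-e^{-2})$ (Theorem~\ref{t:single}).  We do not
determine the optimal factor for non-identical MHR costs in general
matroids.  Our results place it between $2.313$ and $4$.

\paragraph{Related Work.}
The factor two for a single item with uniform costs goes back to
\citet{mos-56}.  \citet{LM-24} obtain the constants $\beta(\theta)$ for
distributions whose cumulative hazard has a suitable series expansion, and
prove the factor two for the MHR distributions in that class.
\citet{LM-25} extend the asymptotic result using extreme value theory, and
also study a single threshold for buying several units.  \citet{FP-18} study
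the online purchase of spanning trees and other structures in the complete
graph with uniform costs.  Other work on minimization considers fractional
purchases \citep{QVW-24}, bounded costs \citep{LW-26}, and a buyer who may
keep several candidates \citep{ABF-26}.

Prices that measure the effect of a decision on the offline optimum were
introduced for matroids by \citet{KW-12}.  \citet{LS-18} give prophet
inequalities against the ex ante relaxation, and our second approach is in
that spirit.  The rank formula behind our relaxation is due to
\citet{edm-70}.

The work closest to ours in technique is that of \citet{EH-26} on
maximization with i.i.d.\ values.  They use a multiple of the prophet's
value in the remaining matroid as a potential.  They also compare the
probability that an agent is not spanned with an exponential curve.  We use
both ideas.  The inequality behind the comparison is a classical closure
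theorem in reliability theory \citep{BEM-66}.  For maximization they obtain
$0.6767$, and they show that such a step-by-step analysis cannot reach the
single-item constant $0.745$ \citep{HK-82,CFHOV-21}.  We show that for
minimization it does reach the single-item constant.  The reason is that
the worst distributions for minimization look the same at every scale, so
every step is equally hard.

\paragraph{Overview.}
Section~\ref{s:model} defines the model and the pricing rules.
Section~\ref{s:weights} develops characteristic weights for individual
agents.  Section~\ref{s:identical} gives the reduction and the optimal
factor for identical agents.  Section~\ref{s:general} treats non-identical
agents.  Section~\ref{s:pricing} compares posted pricing with the optimal
procurement auction.

\section{Procurement Environments}
\label{s:model}

There is a finite set $N$ of agents.  Agent $i$ has a cost $X_i\ge0$.  The
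costs are independent and their distributions are known.  We write $S+i$
and $S-i$ for $S\cup\{i\}$ and $S\setminus\{i\}$.

\begin{definition}[matroid environment]
The agents are the elements of a known matroid $M$ with rank function $r$.
A set $S$ \emph{spans} $i$ if $r(S+i)=r(S)$.  The buyer must hire a set
that spans every agent.  In a \emph{single-item environment} each agent
alone is a basis.
\end{definition}

An agent is a \emph{loop} if she is in no basis and a \emph{coloop} if she
is in every basis.  We call all other agents \emph{ordinary}.  The deletion
$M\setminus i$ has rank function $r(S)$ on $N-i$, and the contraction $M/i$
has rank function $r(S+i)-r(\{i\})$.  A \emph{minor} is the result of a
sequence of these operations.

Agents arrive one at a time.  The buyer sees the cost of the arriving agent
and irrevocably hires or refuses her.  An adversary chooses who arrives
next, knowing everything that has happened but not the unseen costs.  The
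benchmark $\OPT(M)$ is the expected cost of the cheapest basis.  An
algorithm is a \emph{$\beta$-approximation} if its expected cost is at most
$\beta\OPT(M)$ against every adversary.

We describe the distribution of a cost $X$ by its \emph{cumulative hazard}
$H(y)=-\ln\prob{X>y}\in[0,\infty]$ and its \emph{cost curve}
$c(t)=\inf\{y\ge0: H(y)\ge t\}$, for $t>0$.  Notice that $c(t)\le y$ if and
only if $t\le H(y)$.  Thus $X$ is distributed as $c(E)$ for a standard
exponential variable $E$, and for every $q\ge0$,
\begin{equation}\label{e:area}
\int_0^\infty (q-H(y))^+\,dy=\int_0^q c(t)\,dt .
\end{equation}
Throughout, $e^{-sH}$ and $He^{-sH}$ are zero when $H=\infty$ and $s>0$.

\begin{definition}[moderate distribution]
For $\theta>0$, a distribution is \emph{$\theta$-moderate} if
$H(\lambda y)\le\lambda^{1/\theta}H(y)$ for all $y>0$ and
$\lambda\in(0,1]$.
\end{definition}

The Weibull distribution, $H(y)=y^{1/\theta}$, meets this condition with
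equality.  An MHR distribution has convex $H$ with $H(0)=0$, so it is
1-moderate.  This includes uniform and exponential distributions and
positive point masses.  For a $\theta$-moderate distribution,
\begin{equation}\label{e:curve}
c(t)/t^\theta \text{ is non-increasing in } t .
\end{equation}
Indeed, let $\kappa\in(0,1]$ and $0<y<c(t)$.  Then
$H(\kappa^\theta y)\le\kappa H(y)<\kappa t$, so
$c(\kappa t)>\kappa^\theta y$.  In particular the mean is finite.

\begin{definition}[proportional agents]
The agents are \emph{proportional} if $H_i=m_iH$ for a common cumulative
hazard $H$ and rates $m_i>0$.  I.i.d.\ costs are the case of equal rates.
\end{definition}

Our matroid algorithms have the following form.

\begin{definition}[pricing rule]
Let $\Phi$ assign a non-negative number to each minor, and zero to the
empty one.  The \emph{pricing rule for $\Phi$} maintains the minor $M'$ in
which hired agents are contracted and refused agents are deleted.  When
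agent $i$ arrives it does the following:
\begin{enumerate}\setlength{\itemsep}{0in}
\item if $i$ is a loop of $M'$, refuse her;
\item if $i$ is a coloop of $M'$, hire her;
\item otherwise, hire her if and only if
$X_i\le\Phi(M'\setminus i)-\Phi(M'/i)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:telescope}
The pricing rule hires a basis.  Its expected cost is at most $\Phi(M)$ if,
for every minor $M'$ and every agent $i$ of $M'$,
\begin{align}
\Phi(M'\setminus i)&\le\Phi(M') &&\text{if $i$ is a loop,}\notag\\
\expect{X_i}&\le\Phi(M')-\Phi(M'/i) &&\text{if $i$ is a coloop,}\notag\\
\expect{\min\{X_i,\ \Phi(M'\setminus i)-\Phi(M'/i)\}}
&\le\Phi(M')-\Phi(M'/i) &&\text{if $i$ is ordinary.}\label{e:step}
\end{align}
\end{lemma}

\begin{proof}
The rule never contracts a loop or deletes a coloop, so it hires a basis.
Condition on the past and on the identity $i$ of the next agent.  This does
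not change the distribution of $X_i$.  If $i$ is ordinary, the cost of the
step plus the new value of $\Phi$ is
$\Phi(M'/i)+\min\{X_i,\Phi(M'\setminus i)-\Phi(M'/i)\}$.  So in each of the
three cases, the expected cost of the step plus the expected new value of
$\Phi$ is at most $\Phi(M')$.  Summing over the steps gives the lemma.
\end{proof}

\section{Characteristic Weights}
\label{s:weights}

In this section we express the effect of one decision on the benchmark
through a curve that depends only on the matroid and the rates.  We then
compare this curve with that of a single-item environment.

Let $R_y=\{j: X_j\le y\}$.  The greedy algorithm finds a cheapest basis,
and this basis has exactly $r(N)-r(R_y)$ agents with cost above $y$.
Therefore
\begin{equation}\label{e:levels}
\OPT(M)=\int_0^\infty\expect{r(N)-r(R_y)}dy .
\end{equation}

\begin{definition}[characteristic curve]
For proportional agents, let $S_t$ contain each agent $j\ne i$
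independently with probability $1-e^{-m_jt}$.  The \emph{characteristic
curve} of agent $i$ is $w_i(t)=\prob{S_t\text{ does not span }i}$, for
$t\in[0,\infty]$.
\end{definition}

These curves refine the characteristic weights $W_1,\ldots,W_n$ of
\citet{DHY-12}.  With unit rates and $u=1-e^{-t}$, the average of $w_i(t)$
over the $n$ agents is $\sum_k\binom{n-1}{k-1}u^{k-1}(1-u)^{n-k}W_k$.  In a
single-item environment the curve is $e^{-\mu t}$, where $\mu$ is the total
rate of the other agents.

\begin{lemma}\label{l:identity}
For proportional agents and an ordinary agent $i$,
\begin{align*}
\OPT(M\setminus i)-\OPT(M/i)&=\int_0^\infty w_i(H(y))\,dy,\\
\OPT(M)-\OPT(M/i)&=\int_0^\infty w_i(H(y))\,e^{-m_iH(y)}\,dy .
\end{align*}
\end{lemma}

\begin{proof}
Apply \eqref{e:levels} to $M\setminus i$, $M$, and $M/i$.  The quantities
inside the expectation are $r(N)-r(R_y-i)$, $r(N)-r(R_y)$, and
$r(N)-r(R_y+i)$.  The first exceeds the third by one if $R_y-i$ does not
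span $i$, and otherwise they are equal.  The second exceeds the third by
one if in addition $X_i>y$, and otherwise they are equal.  Finally, $R_y-i$
is distributed as $S_{H(y)}$ and is independent of $X_i$.
\end{proof}

The first quantity in the lemma is the expected cost of replacing agent
$i$.  The only property of the curve that we need is the following one.  It
is due to \citet{BEM-66}, and we reproduce its short proof in
Appendix~\ref{a:closure}.

\begin{lemma}\label{l:closure}
For all $t\ge0$ and $\lambda\in(0,1]$, $w_i(\lambda t)\ge w_i(t)^\lambda$.
\end{lemma}

Consequently, if $w_i(t)\ge e^{-\mu t}$ at some finite $t$, then the same
holds at every smaller $t$.  We use this through a standard observation.

\begin{lemma}\label{l:crossing}
Let $f$ and $\tilde f$ have the same finite integral over $(0,L)$, where
$L\le\infty$.  Suppose that $f\ge\tilde f$ on $(0,y_0)$ and $f\le\tilde f$
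on $(y_0,L)$.  Then $\int_0^L fg\ge\int_0^L\tilde fg$ for every
non-increasing $g:(0,L)\to[0,1]$.
\end{lemma}

\begin{proof}
If $y_0\in\{0,L\}$ then $f=\tilde f$ almost everywhere.  Otherwise,
$\int(f-\tilde f)g=\int(f-\tilde f)(g-g(y_0))$, and the latter integrand is
non-negative.
\end{proof}

\section{Identical Agents}
\label{s:identical}

In this section we determine the optimal factor for proportional agents,
and in particular for i.i.d.\ costs.

\begin{theorem}\label{t:main}
In any matroid environment with proportional $\theta$-moderate agents, the
pricing rule for $\beta(\theta)\OPT$ is a $\beta(\theta)$-approximation.
For MHR costs it is a 2-approximation.
\end{theorem}

The proof has two steps: we reduce one decision in a matroid to one
decision for a single item, and we then analyze that decision.  Write
$\beta=\beta(\theta)$, let $c$ be the cost curve of $H$, and let
\[
Q(\mu)=\int_0^\infty e^{-\mu H(y)}\,dy
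      =\int_0^\infty c(t)\,\mu e^{-\mu t}\,dt
\]
be the prophet's cost in a single-item environment with total rate $\mu>0$.
The function $Q$ is finite and differentiable by \eqref{e:curve}.

\begin{lemma}\label{l:reduction}
For every ordinary agent $i$ there is a rate $\mu>0$ such that
\[
\OPT(M\setminus i)-\OPT(M/i)=Q(\mu)
\qquad\text{and}\qquad
\OPT(M)-\OPT(M/i)\ge Q(\mu+m_i).
\]
\end{lemma}

\begin{lemma}\label{l:single}
Let $\mu,m>0$, and let $X$ have cumulative hazard $mH$.  Then
\[
\expect{\min\{X,\ \beta Q(\mu)\}}\le\beta Q(\mu+m).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We check the conditions of Lemma~\ref{l:telescope}.  A minor is again a
matroid environment with proportional agents.  Deleting a loop does not
change $\OPT$.  Contracting a coloop $i$ lowers it by $\expect{X_i}$, and
$\beta\ge1$ (Lemma~\ref{l:kernel}, below).  For an ordinary agent,
Lemmas~\ref{l:reduction} and~\ref{l:single} give \eqref{e:step}.
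\end{proof}

\subsection{Reduction to Single-item Environments}

We match the expected replacement cost of the agent with that of a
single-item environment, and then use the fact that the two curves cross
only once.

\begin{proof}[Proof of Lemma~\ref{l:reduction}]
Let $f(y)=w_i(H(y))$.  Since $i$ is ordinary, $w_i(0)=1$ and
$w_i(\infty)=0$.  Moreover, $e^{-\bar mt}\le w_i(t)<1$ for $0<t<\infty$,
where $\bar m$ is the sum of all rates.

We first find $\mu$ with $Q(\mu)=\int f$.  If $H(y)\in\{0,\infty\}$ for
almost every $y$, then any $\mu$ will do.  Otherwise, the finite number
$\int f$ is at least $Q(\bar m)$ and is strictly less than the length of
$\{y:H(y)<\infty\}$.  This length is $\lim_{\mu\to0}Q(\mu)$, so a suitable
$\mu$ exists by continuity.  Lemma~\ref{l:identity} now gives the first
claim.

Let $\tilde f(y)=e^{-\mu H(y)}$.  By Lemma~\ref{l:closure} and the
monotonicity of $H$, if $f(y)<\tilde f(y)$ then $f\le\tilde f$ at all
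larger arguments.  So Lemma~\ref{l:crossing} applies with
$g(y)=e^{-m_iH(y)}$.  Together with Lemma~\ref{l:identity} it gives
\[
\OPT(M)-\OPT(M/i)=\int fg\ \ge\ \int\tilde fg=Q(\mu+m_i).\qedhere
\]
\end{proof}

\subsection{Single-item Analysis}

The constant $\beta$ comes from the following inequality, which is an
equality for the Weibull cost curve $t^\theta$.  Its proof is in
Appendix~\ref{a:kernel}.

\begin{lemma}\label{l:kernel}
We have $\beta\ge1$.  Furthermore, if $c\ge0$ and $c(t)/t^\theta$ is
non-increasing, then
\[
\beta\int_0^\infty c(t)\,(2+\theta-t)\,e^{-t}\,dt
\ \ge\ \int_0^{1+\theta}c(t)\,dt .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:single}]
We raise the rate of $X$ from $0$ to $m$ and compare the two sides.  For
$s>0$ define
\[
p(s)=\beta Q(\mu+s),\qquad
v(s)=\int_0^{\beta Q(\mu)}e^{-sH(y)}\,dy,\qquad
q(s)=\frac{1+\theta}{\mu+s}.
\]
The lemma states that $v(m)\le p(m)$.  As $s\to0$, the limit of $p-v$ is
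non-negative.

Write $\nu=\mu+s$ and differentiate the second expression for $Q$.  Then
apply Lemma~\ref{l:kernel} to the curve $t\mapsto c(t/\nu)$.  This gives
\[
p'+qp=\beta\int_0^\infty c(t)\,(2+\theta-\nu t)\,e^{-\nu t}\,dt
\ \ge\ \int_0^{q}c(t)\,dt .
\]
On the other hand, by \eqref{e:area},
\[
v'+qv=\int_0^{\beta Q(\mu)}(q-H(y))\,e^{-sH(y)}\,dy
\ \le\ \int_0^\infty(q-H(y))^+\,dy=\int_0^qc(t)\,dt .
\]
Thus $(p-v)'+q\,(p-v)\ge0$.  Equivalently,
$(\mu+s)^{1+\theta}(p(s)-v(s))$ is non-decreasing in $s$, so it is
non-negative at $s=m$.
\end{proof}

\subsection{Lower Bound}

The matching example is known \citep{LM-24}.  We give the calculation
because we use it again below.

\begin{proposition}\label{p:lower}
Consider a single-item environment with $n$ i.i.d.\ agents and
$H(y)=y^{1/\theta}$.  The best online algorithm has expected cost
$V_n=(1+o(1))\,(1+\theta)^\theta n^{-\theta}$, while
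$\OPT=\Gamma(1+\theta)\,n^{-\theta}$.  Hence the factor in
Theorem~\ref{t:main} cannot be improved.
\end{proposition}

\begin{proof}
The cheapest cost is distributed as $(E/n)^\theta$, which gives $\OPT$.
Theorem~\ref{t:main} gives the upper bound on $V_n$, and so $V_n\to0$.  By
backward induction,
\[
V_{n+1}=\int_0^{V_n}e^{-y^{1/\theta}}dy
\ \ge\ V_n\Big(1-\tfrac{\theta}{1+\theta}V_n^{1/\theta}\Big).
\]
Therefore $V_{n+1}^{-1/\theta}\le V_n^{-1/\theta}+\frac1{1+\theta}+o(1)$,
and summing gives the lower bound.
\end{proof}

Taking direct sums gives the same lower bound for matroids of any rank.

\section{Non-identical Agents}
\label{s:general}

In this section each agent has her own distribution, and the pricing rule
of Theorem~\ref{t:main} no longer satisfies \eqref{e:step}.  For example,
consider an agent whose cost is deterministic and above her price.  She is
never hired, yet refusing her may still hurt the prophet.  We first avoid
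this problem in matroids by relaxing the prophet.  We then find the exact
factor for a single item.

\subsection{Matroid Environments}

Write $H_y(S)=\sum_{j\in S}H_j(y)$.

\begin{definition}[relaxed benchmark]
The \emph{relaxed benchmark} is
\[
\REL(M)=\int_0^\infty\Big(r(N)-\min_{Z\subseteq N}
\big[r(Z)+H_y(N\setminus Z)\big]\Big)\,dy .
\]
\end{definition}

The choice $Z=N$ shows that the integrand is non-negative.  For every $Z$
we have $r(R_y)\le r(Z)+|R_y\setminus Z|$, and
$\prob{j\in R_y}\le H_j(y)$.  So \eqref{e:levels} implies that
$\REL(M)\le\OPT(M)$.

\begin{theorem}\label{t:general}
Let $\gamma=(1+\theta)^{1+\theta}$.  In any matroid environment with
independent $\theta$-moderate costs, the pricing rule for $\gamma\REL$ has
expected cost at most $\gamma\REL(M)\le\gamma\OPT(M)$.  For MHR costs it is
a 4-approximation.  No smaller factor is possible with respect to $\REL$.
\end{theorem}

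The proof uses a deterministic counterpart of the characteristic curve.
Fix an agent $i$, let $N'=N-i$, and define
\[
A_0(y)=\min_{Z\subseteq N'}\big[r(Z)+H_y(N'\setminus Z)\big],\qquad
A_1(y)=\min_{Z\subseteq N'}\big[r(Z+i)+H_y(N'\setminus Z)\big].
\]
Let $\delta=A_1-A_0$, which takes values in $[0,1]$.  It is identically
zero for a loop and identically one for a coloop.  The integrands of
$\REL(M/i)$ and $\REL(M)$ are $r(N)-A_1$ and $r(N)-\min\{A_1,A_0+H_i\}$.
If $i$ is not a coloop, the integrand of $\REL(M\setminus i)$ is
$r(N)-A_0$.  Hence
\begin{align}
\REL(M)-\REL(M/i)&=\int_0^\infty(\delta(y)-H_i(y))^+\,dy,\label{e:rel1}\\
\REL(M\setminus i)-\REL(M/i)&=\int_0^\infty\delta(y)\,dy
\qquad\text{if $i$ is not a coloop.}\label{e:rel2}
\end{align}
The next lemma plays the role of Lemma~\ref{l:closure}.

\begin{lemma}\label{l:fluid}
If $\delta(y)>0$ and $\kappa\in(0,1]$, then
$\delta(\kappa^\theta y)\ge1-\kappa+\kappa\,\delta(y)$.  In particular,
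$\delta$ is non-increasing.
\end{lemma}

\begin{proof}
Let $y'=\kappa^\theta y$.  Let $Z$ attain $A_0(y)$ and let $Z'$ attain
$A_1(y')$.  Put
\[
\rho=r((Z\cup Z')+i)-r(Z),\qquad h=H_y(Z'\setminus Z).
\]
Here $h$ is finite because $A_0(y)$ is finite.  Using $Z\cup Z'$ in the
minimum that defines $A_1(y)$ gives $\delta(y)\le\rho-h$.  As $\rho$ is an
integer and $\delta(y)>0$, we have $\rho\ge1$.  Using $Z\cap Z'$ in the
minimum that defines $A_0(y')$ gives
\[
\delta(y')\ \ge\ r(Z'+i)-r(Z\cap Z')-H_{y'}(Z'\setminus Z)
\ \ge\ \rho-\kappa h .
\]
The second inequality holds because $r$ is submodular and the costs are
$\theta$-moderate.  Finally,
$\rho-\kappa h\ge(1-\kappa)\rho+\kappa\delta(y)\ge1-\kappa+\kappa\delta(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
We check the conditions of Lemma~\ref{l:telescope}, writing $M$ for the
current minor.  For a loop, $M\setminus i=M/i$ and \eqref{e:rel1} is zero.
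So suppose that $i$ is not a loop.

Let $z=\sup_{y>0}\min\{\delta(y),H_i(y)\}\in[0,1]$.  Since $\delta$ is
non-increasing and $H_i$ is non-decreasing, $z$ lies between $\delta(y)$
and $H_i(y)$ for every $y>0$.  Thus
$(\delta-H_i)^+=(z-H_i)^++(\delta-z)^+$.  By \eqref{e:rel1} and
\eqref{e:area},
\begin{equation}\label{e:split}
\REL(M)-\REL(M/i)=\int_0^zc_i(u)\,du+\int_0^\infty(\delta(y)-z)^+\,dy .
\end{equation}
Define $q\in[0,\infty]$ by $e^{-q}=(1-z)^{1+\theta}$.  We show that the
first term of \eqref{e:split} pays for hiring $i$ below the point $q$ of
her cost curve, and that the second term pays for refusing her above it.

For the first term, substitute $t=-(1+\theta)\ln(1-u)$.  Then
$e^{-t}dt=(1+\theta)(1-u)^\theta du$.  Since $t\ge u$, \eqref{e:curve}
gives $c_i(t)\le(t/u)^\theta c_i(u)$.  Also $-(1-u)\ln(1-u)\le u$, so
$(1-u)\,t/u\le1+\theta$.  Therefore
\begin{equation}\label{e:hire}
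\int_0^qc_i(t)\,e^{-t}\,dt\ \le\ \gamma\int_0^zc_i(u)\,du .
\end{equation}
If $i$ is a coloop then $z=1$ and the left-hand side is $\expect{X_i}$.
This is the required condition.

Now let $i$ be ordinary.  By \eqref{e:rel2} her price is
$p=\gamma\int\delta$.  If $z<1$, Lemma~\ref{l:fluid} with $\kappa=1-z$
gives $(\delta(\kappa^\theta y)-z)^+\ge\kappa\,\delta(y)$ for all $y>0$.
Integrating over $y$,
\begin{equation}\label{e:refuse}
\gamma\int_0^\infty(\delta(y)-z)^+\,dy\ \ge\ \kappa^{1+\theta}p=e^{-q}p .
\end{equation}
For $z=1$ this is trivial.  Since
$\expect{\min\{X_i,p\}}\le\int_0^qc_i(t)e^{-t}dt+e^{-q}p$, equations
\eqref{e:split}--\eqref{e:refuse} give \eqref{e:step}.

For the last claim, the example of Proposition~\ref{p:lower} has
$\REL=\int_0^\infty(1-ny^{1/\theta})^+dy=n^{-\theta}/(1+\theta)$.  Hence
$V_n/\REL\to\gamma$.
\end{proof}

\subsection{Single-item Environments}

We now show that the optimal factor for non-identical MHR costs is strictly
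greater than the factor for identical ones.

\begin{theorem}\label{t:single}
In single-item environments with independent 1-moderate costs, the optimal
approximation factor is $2/(1-e^{-2})$.  The lower bound holds for MHR
costs and a fixed order.
\end{theorem}

\begin{proof}
For the lower bound, take $n$ standard exponential agents.  Put before them
an agent with deterministic cost $V_n$, where $V_n$ is as in
Proposition~\ref{p:lower} with $\theta=1$.  The best online cost is still
$V_n$, and the prophet pays $(1-e^{-nV_n})/n$.  Since $nV_n\to2$, the ratio
tends to $2/(1-e^{-2})$.

For the upper bound, define $V(\{i\})=\expect{X_i}$.  For a larger set $S$
of agents, define $V(S)=\max_{i\in S}\expect{\min\{X_i,V(S-i)\}}$.  Suppose
that the buyer hires $i$ from the remaining set $S$ when $X_i\le V(S-i)$ or
when $i$ is last.  Her expected cost is then at most $V(N)$.  Let
$f_S(y)=\prob{\min_{j\in S}X_j>y}$ and $\alpha=(1-e^{-2})/2$.  As
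$\OPT=\int_0^\infty f_N$, it suffices to prove by induction on $|S|$ that
\begin{equation}\label{e:claim}
\int_0^{V(S)}f_S(y)\,dy\ \ge\ \alpha\,V(S).
\end{equation}
Write $v=V(S)$ and assume that $v>0$.  Cumulative hazards add under taking
minima, so every $f_S$ is the survival function of a 1-moderate
distribution.  It therefore crosses each curve $e^{-\lambda y}$ at most
once, and from above, as Lemma~\ref{l:crossing} requires.

If $|S|=1$, compare $f_S$ with $e^{-y/v}$ on $(0,\infty)$, using
$g(y)=\ind{y<v}$.  The left-hand side of \eqref{e:claim} is then at least
$(1-1/e)v\ge\alpha v$.

Otherwise, let $i$ attain the maximum in $V(S)$.  Scale the costs so that
$V(S-i)=2$.  Then $v=\int_0^2f_{\{i\}}\le2$.  Choose $\lambda,\mu\ge0$ with
\[
\int_0^2e^{-\lambda y}dy=\int_0^2f_{S-i}(y)\,dy,\qquad
\int_0^2e^{-\mu y}dy=v .
\]
The induction hypothesis says that $\lambda\le1$.  We also have
$(1+\mu)v\le2$.  This is clear for $\mu=0$, and for $\mu>0$ it is the
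elementary inequality $(1+\mu)e^{-2\mu}\ge1-\mu$.  Now apply
Lemma~\ref{l:crossing} twice on $(0,2)$, first with
$g=f_{\{i\}}\ind{y<v}$ and then with $g=e^{-\lambda y}\ind{y<v}$:
\[
\int_0^vf_{S-i}\,f_{\{i\}}\,dy\ \ge\ \int_0^ve^{-\lambda y}f_{\{i\}}\,dy
\ \ge\ \int_0^ve^{-(\lambda+\mu)y}dy\ \ge\ \int_0^ve^{-2y/v}dy=\alpha v .
\]
Since $f_S=f_{S-i}f_{\{i\}}$, this is \eqref{e:claim}.
\end{proof}

\section{Posted Pricing versus Optimal Procurement}
\label{s:pricing}

In this section the costs are private and the buyer minimizes her total
payment.  Suppose that $X_i$ has distribution function $F_i$ with a
positive continuous density on a bounded interval $[a_i,b_i]$.  Suppose
also that the \emph{virtual cost} $\phi_i(y)=y+F_i(y)/F_i'(y)$ is strictly
increasing.  We use the procurement form of the following theorem.

\begin{theorem}\citep{mye-81}\label{t:myerson}
The expected payment of a Bayesian incentive compatible and interim
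individually rational mechanism is at least the expected virtual cost of
the agents it hires.  The optimal auction hires a basis of least virtual
cost and meets this bound with equality.
\end{theorem}

A \emph{sequential posted pricing} makes a take-it-or-leave-it offer to
each agent as she arrives.  Accepting exactly when the offer covers her
cost is a dominant strategy for the agent.

\begin{corollary}\label{c:pricing}
Suppose that the virtual costs $\phi_i(X_i)$ are $\theta$-moderate.  In any
matroid environment there is a sequential posted pricing that always hires
a basis and, in any order, pays at most $(1+\theta)^{1+\theta}$ times the
optimal auction in expectation.  For i.i.d.\ costs the factor is
$\beta(\theta)$.
\end{corollary}

\begin{proof}
Run the pricing rule of Theorem~\ref{t:general} or Theorem~\ref{t:main} on
the virtual costs.  A threshold on $\phi_i(X_i)$ is equivalent to an offer
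$z\in[a_i,b_i]$.  A coloop is offered $b_i$ and a loop gets no offer.  The
expected payment for the offer $z$ is
$zF_i(z)=\expect{\phi_i(X_i)\ind{X_i\le z}}$.  So the total expected
payment equals the expected virtual cost of the hired basis, and
Theorem~\ref{t:myerson} completes the proof.
\end{proof}

As an example, uniform costs have uniform virtual costs.  Posted pricing is
then a 4-approximation to the optimal auction for arbitrary intervals, and
a 2-approximation when the intervals are the same.  The latter factor is
tight.  For a single item and $n$ costs uniform on $[0,1]$, the best online
cost satisfies $V_{n+1}=V_n-V_n^2/2$, so $nV_n\to2$, while the prophet pays
$1/(n+1)$.  Passing to virtual costs doubles both quantities.

\appendix

\section{Proofs}

\subsection{Proof of Lemma~\ref{l:closure}}
\label{a:closure}

Fix a downward-closed family of sets of agents.  Draw a random set by
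omitting each agent $j$ independently with probability $a_j$, and let
$P(\mathbf a)$ be the probability that this set is in the family.  We show
that $P(\mathbf a^\lambda)\ge P(\mathbf a)^\lambda$, where the power is
taken in each coordinate.  The lemma is the case where $a_j=e^{-m_jt}$ and
the family consists of the sets that do not span $i$.

We use induction on the number of agents.  With no agents, $P$ is zero or
one.  Otherwise fix an agent $j$ and write $a=a_j$.  Let $x$ and $z$ be the
probabilities of the event under $\mathbf a$, given that $j$ is omitted and
included, respectively.  Then $x\ge z$ and $P(\mathbf a)=ax+(1-a)z$.  The
induction hypothesis gives
\[
P(\mathbf a^\lambda)\ \ge\ a^\lambda x^\lambda+(1-a^\lambda)z^\lambda .
\]
The function $u^\lambda$ is concave and $ax\ge az$.  Its increment over an
interval of length $(1-a)z$ therefore satisfies
\[
(ax+(1-a)z)^\lambda-(ax)^\lambda\ \le\ z^\lambda-(az)^\lambda .
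\]
The two inequalities give $P(\mathbf a^\lambda)\ge P(\mathbf a)^\lambda$.
\qed

\subsection{Proof of Lemma~\ref{l:kernel}}
\label{a:kernel}

Let $q=1+\theta$.  The bound $\ln(t/x)\le t/x-1$ gives
\begin{equation}\label{e:tangent}
t^\theta\le x^\theta e^{\theta(t-x)/x}\qquad\text{for all }t,x>0 .
\end{equation}
Take $x=q$ and integrate against $e^{-t}$.  We get
$\Gamma(q)\le q^\theta\cdot qe^{-\theta}\le q^\theta$, i.e., $\beta\ge1$.

Now define
\[
k(t)=\beta\,(q+1-t)\,e^{-t}-\ind{t<q},\qquad
K(x)=\int_0^xt^\theta k(t)\,dt .
\]
We must show that $\int_0^\infty ck\ge0$.  The function $c(t)/t^\theta$ is
non-negative and non-increasing, so it is an integral of indicators of
intervals $(0,x)$.  It thus suffices to show that $K(x)\ge0$ for every
$x\in[0,\infty]$.  There are three cases.

First, for $x=\infty$,
\[
K(\infty)=\beta\big((q+1)\Gamma(q)-\Gamma(q+1)\big)-q^\theta
=\beta\,\Gamma(q)-q^\theta=0 .
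\]

Second, let $q\le x<\infty$.  The derivative of $t^qe^{-t}$ is
$t^\theta(q-t)e^{-t}$, and $K(\infty)=0$.  Hence
\[
K(x)=\beta\int_x^\infty t^\theta(t-q-1)\,e^{-t}\,dt
=\beta\Big(x^qe^{-x}-\int_x^\infty t^\theta e^{-t}\,dt\Big).
\]
By \eqref{e:tangent} the last integral is at most $x^qe^{-x}/(x-\theta)$.
Since $x-\theta\ge1$, we get $K(x)\ge0$.

Third, on $(0,q)$ the function $k$ is decreasing, so it changes sign at
most once, from positive to negative.  The minimum of $K$ on $[0,q]$ is
therefore at an endpoint.  We have $K(0)=0$ and, by the second case,
$K(q)\ge0$.
\qed

\end{document}
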